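\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\theoremstyle{remark}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{conjecture}[lemma]{Conjecture}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\wt}{wt}

\title[Degree of commutativity of wreath products]{The degree of commutativity of wreath products whose top group acts on a hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=H\wr K$, where $H\ne1$ and $K$ are finitely generated. Suppose that a finite-index subgroup of $K$ is infinite cyclic or has a non-elementary action, not necessarily proper, on a hyperbolic space. We prove that, for every finite generating set of $G$, the proportion of commuting pairs in the ball of radius $n$ decays exponentially in $n$. The reason is that the base group has a smaller exponential growth rate than $G$. This extends a theorem of de las Heras, Klopsch and Zozaya, who showed that the proportion tends to zero for $K=\mathbb Z$.

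We also prove exponential decay for all finitely generated abelian-by-cyclic groups of exponential word growth, again for arbitrary generating sets. For $K=\mathbb Z^3$ exponential decay can fail.
\end{abstract}

\maketitle

\section{Introduction}

Fix a group $G$ with a finite generating set $S$, and write $B_S(n)$ for the set of elements of word length at most $n$. Antol\'in, Martino and Ventura~\cite{AMV} introduced the \emph{degree of commutativity}
\[
\dc_S(G)=\limsup_{n\to\infty}\cp_S(n),\qquad
\cp_S(n)=\frac{|\{(g,h)\in B_S(n)^2\mid gh=hg\}|}{|B_S(n)|^2},
\]
and made the following prediction.

\begin{conjecture}[\cite{AMV}]\label{conj}
If $G$ has exponential word growth, then $\dc_S(G)=0$ for all finite generating sets $S$.
\end{conjecture}

They proved it for hyperbolic groups. For particular generating sets, Valiunas~\cite{Va} treated graph products and Cox~\cite{Co} treated lamplighter groups. Recently Ding and Yang~\cite{DY} obtained exponential genericity results for all word metrics on acylindrically hyperbolic groups, but wreath products with infinite top group lie outside that class. For wreath products, the strongest result we know of is the following.

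\begin{theorem}[de las Heras, Klopsch and Zozaya~\cite{HKZ}]\label{thm:HKZ}
Let $H\ne1$ be finitely generated and let $S$ be a finite generating set of $G=H\wr\mathbb Z$. Then $\dc_S(G)=0$, and the proportion of $B_S(n)$ that lies in the base group tends to $0$.
\end{theorem}

We enlarge the class of top groups and strengthen the conclusion. An isometric action on a geodesic Gromov-hyperbolic space is \emph{non-elementary} if there are two loxodromic elements with no common fixed point on the boundary. No properness or acylindricity is required. Call a finitely generated group \emph{admissible} if it has a finite-index subgroup that is infinite cyclic or has a non-elementary action.

Finitely generated groups of the following kinds are admissible:
\begin{itemize}
\item infinite hyperbolic groups and groups with more than one end;
\item acylindrically hyperbolic groups~\cite{Os};
\item groups that virtually map onto a non-abelian free group, such as $F_2\times L$ for arbitrary $L$;
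\item the Baumslag--Solitar groups $BS(m,n)$ with $|m|,|n|\ge2$.
\end{itemize}

\begin{theoremABC}\label{thm:A}
Let $G=H\wr K$, where $H\ne1$ is finitely generated and $K$ is admissible. For every finite generating set $S$ of $G$ there are $C>0$ and $\vartheta<1$ such that $\cp_S(n)\le C\vartheta^n$ for all $n$. In particular, $\dc_S(G)=0$.
\end{theoremABC}

As in \cite{Co,HKZ}, the main task is to show that the base group is small. Put $\lambda_S(G)=\lim_n|B_S(n)|^{1/n}$, and call $Y\subseteq G$ \emph{negligible} with respect to $S$ if
\[
\limsup_{n\to\infty}|Y\cap B_S(n)|^{1/n}<\lambda_S(G).
\]

\begin{theoremABC}\label{thm:B}
Let $G=H\wr K$, where $H\ne1$ is finitely generated and $K$ is admissible. Then the base group is negligible with respect to every finite generating set of $G$.
\end{theoremABC}

Even for $K=\mathbb Z$, both theorems improve on Theorem~\ref{thm:HKZ}, whose proof gives no exponential rate.

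The paper \cite{HKZ} also shows that $A$ has density zero in $A\rtimes\mathbb Z$, for abelian $A$ and generating sets of a special form. Guo~\cite{Gu} bounds the related conjugacy ratio of these groups, again for special generating sets. We prove Conjecture~\ref{conj} for all of these groups, which include $BS(1,m)$ for $m\ge2$ and the Anosov mapping torus groups $\mathbb Z^2\rtimes\mathbb Z$.

\begin{theoremABC}\label{thm:C}
Let $G=A\rtimes\langle t\rangle$ be finitely generated of exponential word growth, with $A$ abelian and $\langle t\rangle$ infinite cyclic. For every finite generating set $S$, the subgroup $A$ is negligible and $\cp_S(n)$ decays exponentially.
\end{theoremABC}

The next example, modelled on Hammersley's count of lattice polygons~\cite{Ha}, shows that Theorems~\ref{thm:A} and~\ref{thm:B} need some hypothesis on $K$.

\begin{example}\label{ex}
Let $G=H\wr\mathbb Z^3$ with $H\neq1$, and put $\lambda=\lambda_S(G)$. For $g\in B_S(n)$ choose a geodesic from $1$ to $g$. Record the images in $\mathbb Z^3$ of its endpoint and of every $\lceil\sqrt n\,\rceil$-th vertex. There are $e^{o(n)}$ possible records. Hence some set $Y\subseteq B_S(n)$ of size at least $\lambda^ne^{-o(n)}$ has a common record.

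The elements of $Y$ have the same image in $\mathbb Z^3$. Their supports lie in one set $P$, a union of $O(\sqrt n)$ cubes of side $O(\sqrt n)$. As $|P-P|=O(n^{5/2})$, there is $z\in\mathbb Z^3$ of length $O(n^{5/6})$ with $P\cap(z+P)=\varnothing$. The $|Y|^2$ elements $gzh^{-1}z^{-1}$, for $g,h\in Y$, are therefore distinct. They lie in the base group and have length at most $2n+o(n)$.

So the base group is not negligible. If $H$ is abelian, $\cp_S(n)$ does not decay exponentially.
\end{example}

The example does not contradict Conjecture~\ref{conj}, and this paper does not settle the conjecture for all wreath products.

\begin{question}
Is $\dc_S(H\wr\mathbb Z^d)=0$ for $d\ge2$, all $H\ne1$ and all $S$? Does Theorem~\ref{thm:B} hold for every non-amenable $K$?
\end{question}

Several ingredients are adapted from earlier work. Lemma~\ref{lem:exchange} extends the two-point perturbations of~\cite{HKZ} to arbitrarily many points, in the manner of Kesten's pattern theorem~\cite{Ke}. Lemma~\ref{lem:coset} uses the decomposition of Hammersley and Welsh~\cite{HW}. The idea of bounding an operator on $\ell^2$ at the critical parameter, by means of points near the boundary of a convex hull, comes from Hutchcroft's work on percolation~\cite{Hu}; see also Choi and Seo~\cite{CS}. Insertion of loxodromic elements into word geodesics is used in~\cite{DY}. The last step of Proposition~\ref{pro:sublinear} is a form of Powers' averaging argument~\cite{Po}.

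\medskip
\textbf{Notation.} We may and do assume that $S$ is symmetric. We write $l(g)$ for word length, $B(n)=B_S(n)$, $\Sigma(n)=\{g\mid l(g)=n\}$ and $\lambda=\lambda_S(G)$. Constants, including those implied by $O(\cdot)$, depend only on $G$, $S$ and auxiliary data fixed once and for all.

\section{Preliminaries}

\subsection{Groups of exponential word growth}
All groups $G$ considered below have $\lambda>1$. By submultiplicativity, $\lambda^n\le|B(n)|\le\lambda^ne^{o(n)}$. Define the \emph{weight} of $g\in G$ and of $Y\subseteq G$ by
\[
\wt(g)=\lambda^{-l(g)},\qquad \wt(Y)=\sum_{g\in Y}\wt(g)\in[0,\infty].
\]
Then $\wt(B(n))=e^{o(n)}$, and $Y$ is negligible if $\wt(Y\cap\Sigma(n))$ decays exponentially. The following is a form of McMillan's inequality for codes.

\begin{lemma}\label{lem:code}
Let $Y\subseteq G$, and let $\phi\colon Y\to G$ satisfy $l(\phi(g))\le l(g)+a$ for all $g\in Y$. Suppose that, for each $m$, the map $(g_1,\dots,g_m)\mapsto\phi(g_1)\cdots\phi(g_m)$ is injective on $Y^m$. Then $\wt(Y)\le\lambda^a$.
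\end{lemma}

\begin{proof}
For $\mu>\lambda$ and all $m$ we have
\[
\Big(\sum_{g\in Y}\mu^{-l(g)-a}\Big)^m\le\sum_{h\in G}\mu^{-l(h)}<\infty .
\]
Hence $\sum_{g\in Y}\mu^{-l(g)}\le\mu^a$. Let $\mu$ decrease to $\lambda$.
\end{proof}

We also record an elementary estimate. Given $C\ge1$, put $m=\lfloor n/(4C)\rfloor$. Then $\binom n{m-1}\ge(4C)^{m-1}$, so that
\begin{equation}\label{eq:binom}
C^m\le2^{-m}\binom n{m-1}\qquad\text{for all large }n.
\end{equation}

\subsection{Wreath products}\label{sec:wreath}
Let $G=H\wr K=N\rtimes K$, with $H\ne1$ and $K$ infinite. Let $\rho\colon G\to K$ be the projection, and fix $u\in H\setminus\{1\}$.

Let $K_0\le K$ have finite index, with right transversal $T\ni1$. Then $G_0=NK_0$ is the wreath product $H_0\wr K_0$, where $H_0=\bigoplus_{y\in T}yHy^{-1}$. We take coordinates with respect to this decomposition, but lengths and weights always refer to $S$. Thus $g\in G_0$ has the form $\widetilde g\,\rho(g)$, where $\widetilde g=\prod_{x\in K_0}x\,g_{|x}\,x^{-1}$ and $g_{|x}\in H_0$. We have
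\[
(gh)_{|x}=g_{|x}\,h_{|\rho(g)^{-1}x},\qquad \supp(g)=\{x\in K_0\mid g_{|x}\ne1\}.
\]
Put $c=2\max\{l(y)\mid y\in T\}$. Fix a finite set $E\subseteq K_0$ that contains $\rho(s)$ and $\supp(s)$ for all $s\in G_0\cap B(c+1)$. In particular, $1\in E$.

\begin{definition}
A \emph{path} for $g\in G_0$ is a sequence $1=\gamma_0,\dots,\gamma_n=g$ in $G_0$ such that
\[
\big|\,l(\gamma_i^{-1}\gamma_j)-|i-j|\,\big|\le c\qquad\text{for all }i,j.
\]
Its \emph{itinerary} is the sequence $p_i=\rho(\gamma_i)$, and its \emph{reach} is $P=\bigcup_ip_iE$.

A \emph{cutting} into $m$ pieces is a choice of times $0\le i_1<\dots<i_{m-1}\le n$. With $i_0=0$ and $i_m=n$, the \emph{pieces} are the elements $g_j=\gamma_{i_{j-1}}^{-1}\gamma_{i_j}$ for $1\le j\le m$.
\end{definition}

Every $g\in G_0$ has a path with $l(g)$ steps: move the vertices of a geodesic into $G_0$ by right multiplication with elements of $T^{-1}$. After translation, a subpath is a path for the corresponding piece, and the reversed path is a path for $g^{-1}$.

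The step $s=\gamma_{i-1}^{-1}\gamma_i$ changes only the coordinates in
\begin{equation}\label{eq:step}
p_{i-1}\supp(s)=p_i\supp(s^{-1})\subseteq p_{i-1}E\cap p_iE .
\end{equation}
In particular, $\supp(g)\subseteq P$.

For $Y\subseteq G_0$, let $\|Y\|\in[0,\infty]$ be the norm of convolution by $\sum_{g\in Y}\wt(g)\rho(g)$ on $\ell^2(K_0)$. Equivalently,
\[
\|Y\|=\sup_{\xi,\zeta}\ \sum_{g\in Y}\sum_{x\in K_0}\wt(g)\,\xi(x)\,\zeta(\rho(g)x),
\]
where $\xi,\zeta$ range over non-negative unit vectors. This quantity is monotone and countably subadditive in $Y$, and
\[
\wt(Y\cap N)\le\|Y\|\le\wt(Y).
\]

\begin{lemma}\label{lem:cut}
Put $C_1=(c+1)\lambda^{2c}$. Let $Y\subseteq G_0$ and $\mathcal T\subseteq G_0^m$. Suppose that each $g\in Y$ has a path with at least $M$ cuttings whose tuples of pieces lie in $\mathcal T$. Then
\[
M\wt(Y)\le C_1^m\sum_{(g_1,\dots,g_m)\in\mathcal T}\ \prod_{j}\wt(g_j).
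\]
If $\mathcal T=Y_1\times\dots\times Y_m$, then also $M\|Y\|\le C_1^m\prod_j\|Y_j\|$.
\end{lemma}

\begin{proof}
Fix one such path for each $g\in Y$. The pieces of a cutting satisfy $\sum_jl(g_j)\le n+mc\le l(g)+2mc$. The tuple of pieces determines $g$ and the elements $\gamma_{i_j}$, so it leaves at most $c+1$ possibilities for each $i_j$. Consequently
\[
M\sum_{g\in Y}\wt(g)\rho(g)\le C_1^m\sum_{\mathcal T}\wt(g_1)\rho(g_1)\cdots\wt(g_m)\rho(g_m)
\]
coefficientwise. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:insert}
There is a constant $D$ with the following property. Let $g\in G_0$ have a path with reach $P$. Let $a,b\in N$ have support in $P$ and coordinates in $\{1,u,u^{-1}\}$. Then
\[
l(a\,\widetilde g\,b\,\rho(g))\le l(g)+D\,(|\supp(a)|+|\supp(b)|).
\]
\end{lemma}

\begin{proof}
For $x\in\supp(a)$, take the first time $i$ with $x=p_ie$ for some $e\in E$, and insert the factor $e\,a_{|x}\,e^{-1}$ at that time. By \eqref{eq:step}, no earlier step affects the coordinate $x$. So this multiplies the coordinate on the left by $a_{|x}$.

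Afterwards treat $b$ in the same way, using the last such time. If $k\ge1$ factors are inserted in total, the resulting product has length at most $l(g)+(k+2)c+k\max_{e\in E}l(eue^{-1})$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}

We begin by reducing Theorem~\ref{thm:A} to Theorem~\ref{thm:B}. Since $|B(n)|\ge\lambda^n$ and
\begin{equation}\label{eq:cp}
\cp_S(n)\le\frac{|N\cap B(n)|}{|B(n)|}+\sup_{g\in G\setminus N}\frac{|C_G(g)\cap B(n)|}{|B(n)|},
\end{equation}
the following proposition suffices.

\begin{proposition}
Let $G=H\wr K$ be as in Section~\ref{sec:wreath}, and suppose that $N$ is negligible. Then there is $\mu<\lambda$ such that $|C_G(g)\cap B(n)|=O(\mu^n)$, uniformly for $g\in G\setminus N$.
\end{proposition}

\begin{proof}
Take $K_0=K$, so that paths are geodesics. Fix a path for each $h\in G$, with reach $P(h)$.

If $h\in B(n)$ and $|P(h)|\le\varepsilon n$, then the itinerary has at most $\varepsilon n$ distinct points. Hence $h\in(N\cap B(n+\varepsilon n))\cdot B(\varepsilon n)$. As $N$ is negligible, we can fix $\varepsilon>0$ so small that there are only $O(\mu_0^n)$ such $h$, for some $\mu_0<\lambda$.

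Let $k=\rho(g)\ne1$. Colour $K$ with three colours so that $x$ and $kx$ always have different colours. For each $h\in C_G(g)\cap B(n)$ with $|P(h)|>\varepsilon n$, choose a monochromatic set $I(h)\subseteq P(h)$ of size $m=\lceil\varepsilon n/3\rceil$. Let $Y$ consist of those $h$ for which $I(h)$ has one given colour.

For $J\subseteq I(h)$ put $u_J=\prod_{x\in J}xux^{-1}$. We claim that $(h,J)\mapsto u_Jh$ is injective for $h\in Y$. Suppose that $u_Jh=u_{J'}h'$. Then $u_{J'}^{-1}u_J=h'h^{-1}$ commutes with $g$, so its support $J\mathbin\triangle J'$ is invariant under $k$. This set is monochromatic, hence empty, and the claim follows.

Lemma~\ref{lem:insert} now gives
\[
|Y|\,\lambda^{-n}(1+\lambda^{-D})^m\le\wt(B(n+Dm))=e^{o(n)}.
\]
This bound does not depend on $g$, and the proposition follows.
\end{proof}

It remains to prove Theorem~\ref{thm:B}. We use the notation of Section~\ref{sec:wreath}, with $K_0$ as in the definition of admissibility.

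\subsection{The cyclic case}
Suppose that $K_0=\langle t\rangle$ is infinite cyclic. In itineraries and supports we identify $t^i$ with $i$. We take $E=[-e,e]\cap\mathbb Z$, so that the reach of a path is the interval $[\min p_i-e,\max p_i+e]\cap\mathbb Z$. Put $\theta=1+\lambda^{-2D}$.

\begin{lemma}\label{lem:exchange}
Let $Y\subseteq Nt^q$ and $Y_j\subseteq Nt^{\sigma_j}$ for $1\le j\le m$, where $\sum_j\sigma_j=q$. Suppose that each $g\in Y$ has a path with a cutting into $m$ pieces such that, for every $j$,
\begin{enumerate}[\rm(a)]
\item the piece $g_j$ lies in $Nt^{\sigma_j}$;
\item $Y_j$ contains all elements of $Nt^{\sigma_j}$ that are supported in the reach of the path for $g_j$.
\end{enumerate}
Then
\[
\wt(Y)\le C_1^m\,\theta^{-\omega}\prod_j\wt(Y_j),\qquad\text{where }\ \omega=\tfrac12\Big(\sum_j|\sigma_j|-|q|\Big)\ge0.
\]
\end{lemma}

\begin{proof}
Fix such a path and cutting for $g\in Y$. Let $P_j$ be the reach of the $j$-th subpath, in the position it occupies within the whole path. A \emph{contact} is a triple $(x,j,j')$ such that $j<j'$ are consecutive members of $\{i\mid x\in P_i\}$.

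Let $\nu(x)$ be the number of pieces whose initial and final positions lie on opposite sides of $x+\frac12$. Then $\sum_x\nu(x)=\sum_j|\sigma_j|$, and $\nu(x)$ is odd for exactly $|q|$ integers $x$. There are at least $\nu(x)-1$ contacts at $x$. So the total number of contacts is at least $\sum_x\lfloor\nu(x)/2\rfloor=\omega$.

Choose any set of contacts. For each chosen $(x,j,j')$, alter the coordinates at position $x$: multiply that of the $j$-th piece on the right by $u$, and that of the $j'$-th piece on the left by $u^{-1}$. This gives a tuple $(g'_j)\in\prod_jY_j$. Its product is still $g$, since the pieces between $j$ and $j'$ have trivial coordinate at $x$.

The coordinate of $g'_1\cdots g'_j$ at $x$ shows whether $(x,j,j')$ was chosen. Hence different choices give different tuples. By Lemma~\ref{lem:insert}, each chosen contact increases the total length by at most $2D$. Summing over all choices, we obtain
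\[
\sum\prod_j\wt(g_j')\ge\theta^{\omega}\prod_j\wt(g_j)\ge C_1^{-m}\theta^\omega\wt(g).
\]
Tuples arising from different $g$ have different products. Now sum over $g\in Y$.
\end{proof}

\begin{lemma}\label{lem:coset}
There is $C_2\ge1$ such that $\wt(Nt^q)\le C_2\,\theta^{|q|/4}$ for all $q\in\mathbb Z$.
\end{lemma}

\begin{proof}
Let $V$ be the set of elements of $Nt^\sigma$ supported in $[a,b]$. The elements of $t^{-a}Vt^{b+1-\sigma}$ lie in $Nt^{b-a+1}$ and are supported in $[0,b-a]$. The factors in a product of such elements occupy disjoint intervals, so Lemma~\ref{lem:code} gives
\begin{equation}\label{eq:slab}
\wt(V)\le\lambda^{l(t^{-a})+l(t^{b+1-\sigma})}.
\end{equation}

Let $L(\sigma)$ be the set of elements of $Nt^\sigma$ supported within distance $e$ of the interval with endpoints $0$ and $\sigma$. By \eqref{eq:slab} and $L(-\sigma)=L(\sigma)^{-1}$, there is a constant $C$ with $\wt(L(\sigma))\le C$ for all $\sigma$. Fix $r\in\mathbb N$ such that
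\[
C_1C\sum_{|\sigma|\ge r}\theta^{-|\sigma|/4}\le\tfrac12 .
\]
Let $W$ be the set of elements supported in $[-r-e,r+e]$ that lie in $Nt^\sigma$ for some $|\sigma|<r$. By \eqref{eq:slab}, $\wt(W)<\infty$.

Take a path for $g\in Nt^q$, and cut it at a time where its itinerary is maximal. If the remainder of the itinerary has diameter at least $r$, cut again at a time where the remainder attains its minimum. Continue with maxima and minima alternately, until the remainder has diameter less than $r$. Do the same backwards from the first cut.

The first and last pieces lie in $W$. The $m\ge0$ other pieces lie in sets $L(\sigma_j)$ with $|\sigma_j|\ge r$. These memberships depend only on the reaches and displacements of the pieces, as Lemma~\ref{lem:exchange} requires. Apply that lemma for each possible sequence of displacements, and use $\theta^{-\omega}\le\theta^{-\omega/2}$. This gives
\[
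\wt(Nt^q)\le\theta^{|q|/4}\,C_1^2\wt(W)^2\sum_{m\ge0}\Big(C_1C\sum_{|\sigma|\ge r}\theta^{-|\sigma|/4}\Big)^m ,
\]
and the last sum is at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} in the cyclic case]
Put $Z=\sum_{\sigma\in\mathbb Z}\theta^{-|\sigma|/8}$, and fix $\Lambda>0$ with $C_1C_2Z\theta^{-\Lambda/8}\le\frac12$. Put $C_3=C_1C_2Z\theta^{3\Lambda/8}$ and $m=\lfloor n/(4C_3)\rfloor$, where $n$ is large.

For each $g\in N\cap\Sigma(n)$ fix a path with $n$ steps. Let $Y$ consist of those $g$ for which some cutting into $m$ pieces has displacements with $\sum_j|\sigma_j|\ge\Lambda m$. Let $Y'$ consist of the others.

Lemma~\ref{lem:exchange}, with $Y_j=Nt^{\sigma_j}$, and Lemma~\ref{lem:coset} give
\[
\wt(Y)\le\sum_{\sum|\sigma_j|\ge\Lambda m}\ \prod_jC_1C_2\theta^{-|\sigma_j|/4}\le(C_1C_2Z\theta^{-\Lambda/8})^m\le2^{-m}.
\]
Lemmas~\ref{lem:cut} and~\ref{lem:coset} give
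\[
\binom n{m-1}\wt(Y')\le\sum_{\sum|\sigma_j|<\Lambda m}\ \prod_jC_1C_2\theta^{|\sigma_j|/4}\le C_3^m .
\]
By \eqref{eq:binom}, $\wt(Y')\le2^{-m}$. Hence $\wt(N\cap\Sigma(n))$ decays exponentially.
\end{proof}

\subsection{The non-elementary case}
Suppose that $K_0$ has a non-elementary action on a hyperbolic space, with base point $o$. Our aim is to prove $\|G_0\|<\infty$.

For $x,y,v\in K_0$, let $d(x,y)$ be the distance between $xo$ and $yo$, and put
\[
d(x)=d(1,x),\qquad (x\cdot y)_v=\tfrac12\big(d(v,x)+d(v,y)-d(x,y)\big).
\]
We omit the subscript when $v=1$. There is $\delta\ge0$ such that
\begin{equation}\label{eq:hyp}
(x\cdot y)_v\ge\min\{(x\cdot z)_v,(z\cdot y)_v\}-\delta\qquad\text{for all }x,y,z,v.
\end{equation}
The definition also gives the identities
\begin{equation}\label{eq:id}
(ky\cdot k)+(k^{-1}\cdot y)=d(k),\qquad (x\cdot w)+(1\cdot w)_x=d(x).
\end{equation}

We use one standard fact about non-elementary actions: suitable powers $a,b$ of two independent loxodromic elements freely generate a subgroup whose orbit map is a quasi-isometric embedding; see~\cite[\S8.2]{Gr}. By stability of quasi-geodesics there is $\kappa\ge1$ such that
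\begin{equation}\label{eq:free}
|(x\cdot y)-d(x\wedge y)|\le\kappa\qquad\text{for }x,y\in\langle a,b\rangle,
\end{equation}
where $x\wedge y$ is the longest common prefix of the reduced words.

First we construct two shadows whose translates are nested exactly, with no error terms.

\begin{lemma}\label{lem:cones}
There are sets $A^+,A^-\subseteq K_0\setminus\{1\}$, a finite set $F\subseteq K_0$ containing $1$, a map $\eta\colon K_0\to\{+,-\}$ and a constant $\kappa'$ such that the following hold for all signs $\epsilon,\epsilon'$.
\begin{enumerate}[\rm(i)]
\item If $x\in A^-$ and $y\in A^+$, then $d(x,y)\ge d(x)+1$. In particular, $A^+\cap A^-=\varnothing$.
\item If $k\in A^\epsilon$, then $kA^{\eta(k)}\subseteq A^\epsilon$. If $k^{-1}\in A^\epsilon$, then $\eta(k)=-\epsilon$.
\item There are $f_1,\dots,f_4\in F$ such that the sets $f_j(K_0\setminus A^\epsilon)$ are pairwise disjoint subsets of $A^{\epsilon'}$. Points $x,y$ from two different ones satisfy $(x\cdot y)\le\kappa'$.
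\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=10(\kappa+5\delta)$. Choose $z_\pm=a^{\pm n}$ with $d(z_\pm)\ge2r$, and note that $(z_+\cdot z_-)\le\kappa$. Let $A^\epsilon$ be the set of products $k=k_1\cdots k_m$, with $m\ge1$, for which there are signs $\epsilon_1=\epsilon,\epsilon_2,\dots,\epsilon_m$ such that
\[
(k_i\cdot z_{\epsilon_i})\ge r\quad(1\le i\le m),\qquad (k_{i-1}^{-1}\cdot z_{\epsilon_i})\le\kappa+2\delta\quad(2\le i\le m).
\]
These conditions and \eqref{eq:hyp} imply $d(k_i)\ge r$ and $(k_{i-1}^{-1}\cdot k_i)\le\kappa+3\delta$. We claim that
\begin{equation}\label{eq:chain}
(k\cdot k_1)\ge d(k_1)-\kappa-4\delta,\qquad (k^{-1}\cdot k_m^{-1})\ge d(k_m)-\kappa-4\delta .
\end{equation}
This is clear for $m=1$. For $m\geq2$ and $y=k_2\cdots k_m$, induction gives $(y\cdot k_2)>\kappa+4\delta$. Hence $(k_1^{-1}\cdot y)\le\kappa+4\delta$, and \eqref{eq:id} yields the first inequality. The second follows by reversing the sequence.

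Consequently $(k\cdot z_\epsilon)\ge\frac9{10}r$ for all $k\in A^\epsilon$. In particular, $1\notin A^\epsilon$.

(i) For $x\in A^-$ and $y\in A^+$, two applications of \eqref{eq:hyp} give $(x\cdot y)\le\kappa+2\delta$. Thus $d(x,y)\ge d(x)+\frac7{10}r$.

(ii) By \eqref{eq:hyp} we can choose $\eta(k)$ with $(k^{-1}\cdot z_{\eta(k)})\le\kappa+\delta$. This forces $\eta(k)=-\epsilon$ if $k^{-1}\in A^\epsilon$. If $k=k_1\cdots k_m\in A^\epsilon$, then \eqref{eq:chain} and \eqref{eq:hyp} give $(k_m^{-1}\cdot z_{\eta(k)})\le\kappa+2\delta$. So we may append any product defining an element of $A^{\eta(k)}$.

(iii) Put $f_j=z_{\epsilon'}\,b^j\,a\,b^M\,z_\epsilon^{-1}$, with $M$ large. By \eqref{eq:free}, both $(f_j\cdot z_{\epsilon'})$ and $(f_j^{-1}\cdot z_\epsilon)$ are at least $r+\delta$. Moreover, for $i\ne j$ the product $(f_i\cdot f_j)$ is bounded by some $\kappa_1$ independent of $M$.

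If $y\notin A^\epsilon$, then $(y\cdot z_\epsilon)<r$, and so $(y\cdot f_j^{-1})<r+\delta$. By \eqref{eq:id},
\[
d(f_jy)\ge(f_jy\cdot f_j)>d(f_j)-r-\delta .
\]
For large $M$ the right-hand side exceeds $r+\kappa_1+2\delta$. Then \eqref{eq:hyp} gives $(f_jy\cdot z_{\epsilon'})\ge r$, so that $f_jy\in A^{\epsilon'}$. It also gives $(f_iy'\cdot f_jy)\le\kappa_1+2\delta$ for $i\ne j$ and $y'\notin A^\epsilon$. Since $(f_jy\cdot f_jy)=d(f_jy)$ is larger than this, the four sets are disjoint. Let $F$ consist of $1$ and the elements $f_j$ for all $\epsilon,\epsilon'$.
\end{proof}

A \emph{cone} is a set $xA^\epsilon$ with $x\in K_0$. We call $x$ \emph{exposed} for a set $P\subseteq K_0$ if some cone $xyA^\epsilon$ with $y\in EF$ is disjoint from $P$. This notion is invariant under left translation and passes to subsets of $P$. A time $i$ on a path is \emph{exposed} if $p_i$ is exposed for the reach of the path.

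\begin{lemma}\label{lem:exposed}
There is $C_0>0$ such that the following hold for every path, with itinerary $(p_i)$, reach $P$ and $R$ exposed times.
\begin{enumerate}[\rm(i)]
\item If $v,w$ lie on the itinerary and $0\le\tau\le d(v,w)$, then some exposed time $i$ satisfies $|(p_i\cdot w)_v-\tau|\le C_0$. Consequently $R\ge1$, and the itinerary has $d$-diameter at most $3C_0R$.
\item If $2^k>|E|R$ and $p\in K_0$, then $px$ is exposed for $P$ for some product $x$ of $k$ elements of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $q\in P$ a \emph{tip} if $qA^+$ or $qA^-$ is disjoint from $P$. Each tip lies in $p_iE$ for an exposed time $i$, so there are at most $|E|R$ tips.

Every cone $V$ that meets $P$ contains a tip. Indeed, if $q\in V\cap P$, then Lemma~\ref{lem:cones}(ii) gives a cone $qA^\epsilon\subseteq V\setminus\{q\}$. Either $q$ is a tip, or we conclude by induction on $|V\cap P|$.

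(i) The function $\pi(x)=(x\cdot w)_v$ is $1$-Lipschitz for $d$, with $\pi(v)=0$ and $\pi(w)=d(v,w)$. The itinerary has bounded steps, so it contains a point $y$ with $\pi(y)=\tau+O(1)$.

Consider the four cones $yf_jA^-\subseteq yf_j(K_0\setminus A^+)$ from Lemma~\ref{lem:cones}(iii). By \eqref{eq:hyp}, at most one of them contains a point $q$ with $(v\cdot q)_y>\kappa'+\delta$. The same is true for $w$. Let $V$ be one of the remaining cones. All $q\in V$ satisfy
\[
|\pi(q)-\pi(y)|=|(w\cdot q)_y-(v\cdot q)_y|\le\kappa'+\delta .
\]
If $V\cap P=\varnothing$, then $y$ is exposed. Otherwise $V$ contains a tip, which lies at bounded distance from $p_i$ for an exposed time $i$. This proves the first assertion. For the others, let $\tau$ run through the multiples of $3C_0$.

(ii) By Lemma~\ref{lem:cones}(iii), each cone $yA^\epsilon$ contains two disjoint cones of the form $yfA^-$ with $f\in F$. So there are $2^k$ pairwise disjoint cones $pxA^-$, with $x$ a product of $k$ elements of $F$. One of them contains no tip, and is therefore disjoint from $P$.
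\end{proof}

For $w\in K_0$ and $\ell\ge1$, let $\mathcal Y(w,\ell)$ be the set of $g\in G_0$ such that $1$ and $\rho(g)$ are exposed for $\supp(g)$ and $(1\cdot w)_{\rho(g)}\le\ell$. For $w=1$ the last condition reads $d(\rho(g))\le\ell$.

\begin{lemma}\label{lem:linear}
We have $\wt(\mathcal Y(w,\ell))=O(\ell)$, uniformly in $w$.
\end{lemma}

\begin{proof}
Let $g\in\mathcal Y(w,\ell)$ and $k=\rho(g)$. Apply Lemma~\ref{lem:cones}(iii) inside the two cones that avoid $\supp(g)$. We obtain $x_1,\dots,x_4\in EFF$ and $y_1,\dots,y_4\in kEFF$ such that the sets $x_i(K_0\setminus A^+)$ are pairwise disjoint, the sets $y_j(K_0\setminus A^-)$ are pairwise disjoint, and all of them avoid $\supp(g)$.

Each of the conditions $y_j\in x_iA^+$, $x_i\in y_jA^-$ and $w\in y_jA^-$ fails for at most four of the sixteen pairs $(i,j)$. Choose a pair $x=x_i$, $y=y_j$ satisfying all three. Put
\[
\phi(g)=u\,x^{-1}g\,k^{-1}y,\qquad h=\rho(\phi(g))=x^{-1}y,\qquad w'=x^{-1}w .
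\]
Then $l(\phi(g))\le l(g)+O(1)$, and
\begin{equation}\label{eq:bridge}
h\in A^+,\qquad 1,w'\in hA^-,\qquad 1\in\supp\phi(g)\subseteq(\{1\}\cup A^+)\cap hA^- .
\end{equation}
By Lemma~\ref{lem:cones}(ii), also $hA^+\subseteq A^+$.

The number $\beta(h)=(1\cdot w')_h=(x\cdot w)_y$ lies between $0$ and $\ell+O(1)$. Partition $\mathcal Y(w,\ell)$ into $O(\ell)$ classes according to $x$, $k^{-1}y$ and $\lfloor\beta(h)\rfloor$. On each class, $w'$ is constant and $\phi$ is injective. It suffices to verify the hypothesis of Lemma~\ref{lem:code} for one class.

Let $B=\phi(g_1)\cdots\phi(g_m)$, with $m\ge2$ and all $g_i$ in that class, and put $h=\rho(\phi(g_1))$. From \eqref{eq:bridge} and induction we obtain
\[
h\in\supp(B)\subseteq hA^-\cup\{h\}\cup hA^+,\qquad\rho(B)\in hA^+ .
\]
Moreover, the coordinates of $\phi(g_1)$ are those of $B$ restricted to $hA^-$. Thus $B$ and $h$ determine $g_1$. By induction on $m$, it remains to show that $B$ determines $h$.

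Suppose that a second such factorisation of $B$ gives $h'\ne h$. If $h'\in hA^+$, then $1,w'\in hA^-$ and Lemma~\ref{lem:cones}(i) give
\[
d(1,h')\ge d(1,h)+1,\qquad d(w',h')\ge d(w',h)+1.
\]
So $\beta(h')\ge\beta(h)+1$, which is impossible within one class. Likewise $h\notin h'A^+$.

As $h,h'\in\supp(B)$, it follows that $h'\in hA^-$ and $h\in h'A^-$. Lemma~\ref{lem:cones}(ii), applied to $h^{-1}h'$, now gives $h'A^+\subseteq hA^-$. But $\rho(B)$ lies in $h'A^+\cap hA^+$, a contradiction.
\end{proof}

For $j\ge1$, call a path \emph{$j$-good} if its first and last times are exposed and its itinerary has $d$-diameter at most $j$. Let $\mathcal X(j)$ be the set of elements that have a $j$-good path. Then $\mathcal X(j)\subseteq\mathcal Y(1,j)$, so $\mathcal X(j)$ has weight $O(j)$. The key point is that its norm is much smaller.

\begin{proposition}\label{pro:sublinear}
We have $\|\mathcal X(j)\|=O(j^{4/5})$.
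\end{proposition}

\begin{proof}
We may assume that $j$ is large. Put $s=j^{4/5}$.

The elements $g\in\mathcal X(j)$ with $d(\rho(g))\le2s$ have total weight $O(s)$, by Lemma~\ref{lem:linear}. Cutting a $j$-good path at an exposed time gives two pieces in $\mathcal Y(1,j)$. So, by Lemma~\ref{lem:cut}, the elements having a $j$-good path with more than $j^{6/5}$ exposed times have total weight $O(j^2/j^{6/5})=O(s)$.

It remains to bound $\|\mathcal Z\|$, where $\mathcal Z$ is the set of $g$ with $d(\rho(g))>2s$ that have a $j$-good path with at most $j^{6/5}$ exposed times. Note that $\mathcal Z=\mathcal Z^{-1}$. We claim that
\begin{equation}\label{eq:shadow}
\wt\{g\in\mathcal Z\mid(\rho(g)\cdot w)\ge s\}=O(j^{3/5}),\qquad\text{uniformly in }w\in K_0.
\end{equation}

Take $g$ in this set and a path as in the definition of $\mathcal Z$, with $R\le j^{6/5}$ exposed times. Put $k=\rho(g)$ and $L=3(C_0+\delta)$. Let $\tau$ range over the positive multiples of $L$ up to $s-L$. Their number $M$ is at least $s/(2L)$. By Lemma~\ref{lem:exposed}(i), for each $\tau$ there is an exposed point $q_\tau$ of the itinerary with $|(q_\tau\cdot k)-\tau|\le C_0$. These points are distinct, so $M\le R$. Put
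\[
\ell_\tau=(1\cdot k)_{q_\tau}=d(q_\tau)-(q_\tau\cdot k).
\]

There are at least $\ell_\tau/L-2$ multiples $\tau'$ of $L$ with $\tau<\tau'\le d(q_\tau)$. For each of them, Lemma~\ref{lem:exposed}(i) gives an exposed point $q'$ of the itinerary with $|(q'\cdot q_\tau)-\tau'|\le C_0$. Since $(q'\cdot q_\tau)>(q_\tau\cdot k)+\delta$, inequality \eqref{eq:hyp} shows that $|(q'\cdot k)-(q_\tau\cdot k)|\le\delta$. Thus $q'$ determines $\tau$, and then also $\tau'$. It follows that
\[
\sum_\tau\ell_\tau\le L(R+2M)\le3LR .
\]
Hence at least $M/2$ values of $\tau$ satisfy $\ell_\tau\le6LR/M=O(j^{2/5})$.

Since $(q_\tau\cdot k)\le s\le(k\cdot w)$, we have $(q_\tau\cdot w)\ge(q_\tau\cdot k)-\delta$. By \eqref{eq:id}, this means $(1\cdot w)_{q_\tau}\le\ell_\tau+\delta$. So the path has at least $s/(4L)$ cuttings into two pieces, the first in $\mathcal Y(w,O(j^{2/5}))$ and the second in $\mathcal Y(1,j)$. Lemmas~\ref{lem:cut} and~\ref{lem:linear} bound the weight in \eqref{eq:shadow} by $O(j^{2/5}\cdot j/s)$. This proves the claim.

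Now let $\xi,\zeta\in\ell^2(K_0)$ be non-negative unit vectors. For $g\in\mathcal Z$ and $x\in K_0$, the first identity in \eqref{eq:id} shows that
\[
(\rho(g)^{-1}\cdot x)\ge s\qquad\text{or}\qquad(\rho(g)\cdot\rho(g)x)\ge s .
\]
Let $\sum'$ denote summation over the pairs $(g,x)$ of the first kind. By the Cauchy--Schwarz inequality,
\[
{\sum}'\wt(g)\xi(x)\zeta(\rho(g)x)\le\Big({\sum}'\wt(g)\xi(x)^2\Big)^{1/2}\wt(\mathcal Z)^{1/2}=O(j^{3/10}\cdot j^{1/2}).
\]
Here we applied \eqref{eq:shadow} to $g^{-1}$, with $w=x$. The pairs of the second kind are handled in the same way, with $\xi$ and $\zeta$ interchanged. Thus $\|\mathcal Z\|=O(j^{4/5})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} in the non-elementary case]
For each power $R$ of $2$, let $\mathcal G_R$ be the set of elements having a path with at least $R$ and fewer than $2R$ exposed times. These sets cover $G_0$. By Lemma~\ref{lem:exposed}(i), the itinerary of such a path has diameter at most $6C_0R$.

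Cut such a path at $m+1$ exposed times, where $0\le m<R$. The $m$ middle pieces lie in $\mathcal X(O(R))$.

Let $k$ be minimal with $2^k>2|E|R$. By Lemma~\ref{lem:exposed}(ii), the first piece lies in $x\,\mathcal Y(1,O(R))$ and the last piece lies in $\mathcal Y(1,O(R))\,y^{-1}$, where $x$ and $y$ are products of $k$ elements of $F$. There are at most $|F|^k$ such products, each of length $O(k)$. By Lemma~\ref{lem:linear}, the possible first and last pieces therefore form sets of weight $O(R^\alpha)$, for some constant $\alpha$.

Lemma~\ref{lem:cut} and Proposition~\ref{pro:sublinear} now give a constant $C$ such that
\[
\binom R{m+1}\|\mathcal G_R\|\le C^{m+2}R^{2\alpha+4m/5}.
\]
Taking $m=0$ shows that each $\|\mathcal G_R\|$ is finite. Taking a fixed $m\ge10\alpha$ shows that $\|\mathcal G_R\|=O(1/R)$. Summing over the powers of $2$, we conclude that $\|G_0\|<\infty$.

Finally, every element of $G_0\cap\Sigma(n)$ has a path with at least $\binom n{m-1}$ cuttings into $m$ pieces. By Lemma~\ref{lem:cut},
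\[
\wt(N\cap\Sigma(n))\le\|G_0\cap\Sigma(n)\|\le\binom n{m-1}^{-1}(C_1\|G_0\|)^m .
\]
For $m=\lfloor n/(4C_1\|G_0\|)\rfloor$ and large $n$, the right-hand side is at most $2^{-m}$, by \eqref{eq:binom}. Hence $N$ is negligible.
\end{proof}

This completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{Proof of Theorem~\ref{thm:C}}

Let $G=A\rtimes\langle t\rangle$ be as in Theorem~\ref{thm:C}, and let $\rho\colon G\to\mathbb Z$ record the exponent of $t$. For $\alpha\in A$, $\sigma\in\mathbb Z$ and finite $J\subseteq\mathbb Z$, write
\[
\alpha_J=\prod_{j\in J}t^{\sigma j}\alpha t^{-\sigma j}.
\]

\begin{lemma}\label{lem:sums}
There are $\alpha\in A$ and $\sigma\ne0$ for which the map $J\mapsto\alpha_J$ is injective.
\end{lemma}

\begin{proof}
By a theorem of Rosenblatt~\cite{Ro}, a finitely generated soluble group is virtually nilpotent or contains a free subsemigroup on two generators. So $G$ contains such generators $x,y$.

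The elements $v=xy$ and $v'=yx$ also generate a free subsemigroup. They do not commute, so $\sigma=\rho(v)=\rho(v')$ is non-zero. Put $\alpha=v'v^{-1}\in A$. The positive words of length $k$ in $v,v'$ represent the elements $\alpha_Jv^k$ with $J\subseteq\{0,\dots,k-1\}$, so these are distinct. The general case follows by conjugating with powers of $t^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For each $g\in A\cap B(n)$ fix a geodesic expression $g=s_1\cdots s_k$, and put $h_i=\rho(s_1\cdots s_i)$. Write $s=\widetilde s\,t^{\rho(s)}$ for $s\in S$.

Suppose that $|h_i|\le\varepsilon n$ for all $i$. Then $g$ is a product of at most $n$ of the commuting elements $t^h\widetilde s\,t^{-h}$, with $s\in S$ and $|h|\le\varepsilon n$. There are at most $M=\lfloor|S|(2\varepsilon n+1)\rfloor$ of these, and hence at most $\binom{n+M}M$ such $g$. The exponential growth rate of this bound tends to $1$ as $\varepsilon\to0$. Fix $\varepsilon>0$ for which it is less than $\lambda$.

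Let $Y$ be the set of the remaining $g\in A\cap B(n)$. For $g\in Y$, fix $i$ with $|h_i|>\varepsilon n$, and put $g_1=s_1\cdots s_i$. Take $\alpha$ and $\sigma$ from Lemma~\ref{lem:sums}. Choose a set $I$ of $m=\lceil\varepsilon n/|\sigma|\rceil$ integers $j$ for which $\sigma j$ lies between $0$ and $h_i$.

Both $h_0,\dots,h_i$ and $h_i,\dots,h_k$ pass within bounded distance of each such $\sigma j$. Since $A$ is abelian, we can insert factors of bounded length at those times, as in Lemma~\ref{lem:insert}. This gives a constant $D$ with
\[
l(\alpha_Jg_1)+l(g_1^{-1}\alpha_J^{-1}g)\le n+D|J|\qquad\text{for all }J\subseteq I.
\]
The pair $(\alpha_Jg_1,\,g_1^{-1}\alpha_J^{-1}g)$ determines its product $g$, hence $g_1$, and hence $J$. Therefore
\[
|Y|\,\lambda^{-n}(1+\lambda^{-D})^m\le\wt(B(n+Dm))^2=e^{o(n)},
\]
and $A$ is negligible.

It remains to bound centralisers. The group $A$ is a finitely generated, hence Noetherian, $\mathbb Z[t,t^{-1}]$-module. So the union of the submodules $\ker(t^i-1)$, for $i\ge1$, equals $A_0=\ker\psi$, where $\psi=t^e-1$ for some $e\ge1$. There is also $r\ge1$ with $\ker\psi^r=\ker\psi^{2r}$, and then $A_0\cap\psi^rA$ is trivial.

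Thus $A_0$ embeds in the finitely generated virtually nilpotent group $G/\psi^rA$. It follows that $|A_0\cap B(n)|$ is bounded by a polynomial in $n$.

If $g\notin A$, then $C_G(g)\cap A\subseteq A_0$. The ball $B(n)$ meets $O(n)$ cosets of $A$. Each of them contains at most $|A_0\cap B(2n)|$ elements of $C_G(g)\cap B(n)$. Hence $|C_G(g)\cap B(n)|$ is bounded by a polynomial independent of $g$. Inequality \eqref{eq:cp}, with $A$ in place of $N$, shows that $\cp_S(n)$ decays exponentially.
\end{proof}

\end{document}
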